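# One energy bound suffices for the super-Liouville equation with Dirichlet data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhu proved that solutions of the super-Liouville system with a fixed smooth Dirichlet datum and the chiral boundary condition do not blow up, provided that both $\int e^{2u}$ and $\int|\psi|^4$ are bounded. We prove that a bound on any one of $\int e^{2u}$, $\int e^u|\psi|^2$, $\int|\psi|^4$ is enough, and that the Dirichlet data may range over any compact set of continuous functions. If $\int|\psi|^4$ is bounded, the estimate for $u$ needs no boundary condition on $\psi$. Two examples show that the remaining energy bound cannot be dropped, and that compactness of the data cannot be weakened to boundedness.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded smooth domain. The super-Liouville system of Jost, Wang and Zhou [JWZ], for a real function $u$ and a spinor $\psi$, is
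$$
-\Delta u=2e^{2u}-e^u|\psi|^2,\qquad D\psi=-e^u\psi ,\tag{1.1}
$$
where $D$ is the Dirac operator. A *solution on $\overline\Omega$* is a solution that is smooth in $\Omega$ and continuous on $\overline\Omega$. The chiral boundary condition is
$$\mathbf B\psi:=\tfrac12(\psi-i\tau\cdot\psi)=0,$$
where $\tau$ is the positively oriented unit tangent of $\partial\Omega$. There are three conformally invariant energies:
$$
A=\int_\Omega e^{2u},\qquad I=\int_\Omega e^u|\psi|^2,\qquad P=\int_\Omega|\psi|^4 .
$$

### Previous results

The best result we know for the Dirichlet problem is the following.

**Theorem (Liu–Zhu [LZ]).** *Fix $u_0\in C^\infty(\overline\Omega)$. A sequence of smooth solutions with $u_n=u_0$ and $\mathbf B\psi_n=0$ on $\partial\Omega$, and with $A+P$ bounded, has no blow-up point in $\overline\Omega$.*

The earlier blow-up theory for (1.1), in the interior [JWZ, JWZZ, JZZ2] and at a Neumann boundary [JZZ1], also assumes bounds on both $A$ and $P$. For the opposite sign of the coupling term, Han and Zhou [HZ] bound $|\psi|^2$ pointwise by $Ce^u$ on closed surfaces.

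When $\psi=0$ and the data are regular, a priori bounds without energy assumptions are classical [FLN, BM, CL]. Near the boundary they rest on the method of moving planes, which does not apply directly to (1.1).

### New results

**Theorem A.** *Let $\mathcal K\subset C(\partial\Omega)$ be compact and let $\Lambda>0$. The set of solutions on $\overline\Omega$ with*
$$
u|_{\partial\Omega}\in\mathcal K,\qquad \mathbf B\psi=0,\qquad \min\{A,I,P\}\le\Lambda
$$
*is compact in $C(\overline\Omega)$. In particular, $\|u\|_\infty+\|\psi\|_\infty\le C(\Omega,\mathcal K,\Lambda)$.*

**Theorem B.** *Let $\mathcal K$ and $\Lambda$ be as above. Every solution on $\overline\Omega$ with $u|_{\partial\Omega}\in\mathcal K$ and $P\le\Lambda$ satisfies $\|u\|_\infty\le C(\Omega,\mathcal K,\Lambda)$. No boundary condition on $\psi$ is required.*

**Theorem C (sharpness).**

(a) *Let $\Omega=\{r_1<|x|<r_2\}$ with $1<r_1<r_2$. There are smooth solutions with $u_n=0$ and $\mathbf B\psi_n=0$ on $\partial\Omega$ such that $\min_{\overline\Omega}|\psi_n|\to\infty$, and $\sup_O u_n\to\infty$ for every nonempty open set $O\subset\Omega$.*

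(b) *On the unit disc there are smooth solutions $(u_n,0)$ with bounded energy and uniformly bounded boundary values such that $\max u_n\to\infty$.*

Section 3 bounds $P$ by $I$, and $I$ by $A$. It applies the Michael–Simon inequality to the surface that $\psi$ defines through the spinorial Weierstrass representation [F, T].

The main work is Theorem B, where the mass of $e^{2u}$ near the boundary is not known to be bounded. In place of moving planes we use an integral inequality, obtained by symmetrizing the Green kernel of the disc as in vortex dynamics [S]. This inequality tolerates a negative part of $-\Delta u$ of bounded mass.

## 2. Preliminaries

As in [JWZ], let $e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $e_2=\begin{pmatrix}0&i\\ i&0\end{pmatrix}$. Write $\psi=(\bar b,a)^T$, $\rho=|\psi|^2=|a|^2+|b|^2$ and $\partial=\partial/\partial z$. The Dirac equation becomes
$$
2\bar\partial a=-e^u\bar b,\qquad 2\bar\partial b=e^u\bar a .\tag{2.1}
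$$
Viewing $\tau$ as a complex number, $\mathbf B\psi=0$ means $\bar b=i\tau a$. The symmetry $(a,b)\mapsto(b,-a)$ replaces $\tau$ by $-\tau$, so the orientation convention does not matter.

A conformal map $\Phi$ from a simply connected domain pulls a solution back to the solution
$$
\big(u\circ\Phi+\log|\Phi'|,\ (a\circ\Phi)\sqrt{\Phi'},\ (b\circ\Phi)\sqrt{\Phi'}\big).
$$
This preserves the energies and the chiral condition. For $\Phi(x)=y+rx$ we call it *rescaling at $y$ by $r$*.

We write $\mu=-\Delta u\,dx$. Then
$$
\big(e^{2u}-\tfrac14|\psi|^4\big)dx\le\mu\le 2e^{2u}dx .\tag{2.2}
$$

Put $Q=a\,\partial b-b\,\partial a$. By (2.1), $a\,\partial\bar a+b\,\partial\bar b=0$, so $\partial\rho=\bar a\,\partial a+\bar b\,\partial b$. Differentiating and using the system gives
$$
\bar\partial Q=\tfrac12e^u(\rho\,\partial u-\partial\rho)=2\,\bar\partial\big((\partial u)^2-\partial^2u\big).
$$
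Hence, as observed in [JWZ],
$$
T=(\partial u)^2-\partial^2u-\tfrac12Q\quad\text{is holomorphic.}\tag{2.3}
$$
The formula for $\bar\partial Q$ also gives
$$
(-\Delta u)\,\partial u=\partial\big(e^{2u}-\tfrac12e^u\rho\big)-\bar\partial Q.\tag{2.4}
$$

**Lemma 2.1.** *Let $(u,\psi)$ solve (1.1) in a bounded open set $O$, with $\int_O|\psi|^4\le\Lambda$. For $\eta\in C_c^\infty(O)$,*
$$\Big|\int\eta\,\nabla u\,d\mu\Big|\le C(\eta,O,\Lambda)\Big(1+\int_Oe^{2u}\Big).$$

*Proof.* By (2.4), the left side is at most $C\int|\nabla\eta|\,(e^{2u}+|\psi|^4+|\psi||\nabla\psi|)$. The interior estimate for $\bar\partial$ gives
$$\|\nabla\psi\|_{L^{4/3}(\operatorname{supp}\eta)}\le C(1+\|e^u\|_{L^2(O)})\|\psi\|_{L^4(O)}.$$
Hölder's inequality finishes the proof. ∎

We use one result from the existing blow-up theory.

**Lemma 2.2 ([JWZ, Lemma 4.4]).** *Fix $\varepsilon_0\in(0,\pi)$. If solutions on $B_r$ satisfy $\int e^{2u_n}<\varepsilon_0$ and $\sup_n\int|\psi_n|^4<\infty$, then $u_n$ is uniformly bounded above on $B_{r/4}$.*

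In that situation (2.1) bounds $\psi_n$ in $W^{1,4}_{loc}(B_{r/4})$, and hence locally uniformly.

## 3. The area controls the spinor

In this section $(u,\psi)$ is a solution on $\overline\Omega$ with $\mathbf B\psi=0$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Proposition 3.1.** $P^{1/2}\le C_0I$, *where $C_0$ depends only on $\Omega$.*

*Proof.* By (2.1),
$$
\bar\partial(a^2)=-e^ua\bar b,\qquad \bar\partial(b^2)=e^u\bar ab,\qquad 2\bar\partial(ab)=e^u(|a|^2-|b|^2).\tag{3.1}
$$

*The boundary norm.* On $\partial\Omega$ we have $|a|=|b|$ and $ab\,dz=-i|a|^2ds$. Stokes' formula and (3.1) give
$$\int_{\partial\Omega}\rho\,ds\le2I.\tag{3.2}$$

*The $L^1$ norm.* Let $F$ be $a^2$ or $b^2$. Given $h\in C_c^\infty(\Omega)$ with $|h|\le1$, solve $\Delta f=4h$ with $f|_{\partial\Omega}=0$. Then $|\partial f|\le C$, and
$$
\int_\Omega Fh=\frac1{2i}\int_{\partial\Omega}F\,\partial f\,dz-\int_\Omega\partial f\,\bar\partial F .
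$$
By (3.1) and (3.2), the right side has modulus at most $CI$. Therefore
$$\int_\Omega\rho\le CI.\tag{3.3}$$

*The $L^2$ norm.* Let $O\subset\Omega$ be simply connected. By (3.1), the forms
$$
d(X_1+iX_2)=a^2dz-\bar b^2d\bar z,\qquad dX_3=ab\,dz+\bar a\bar b\,d\bar z
$$
are closed, so they define a map $X:O\to\mathbb R^3$. Direct computation gives $|dX|^2=\rho^2|dz|^2$ and $|\Delta X|=2e^u\rho$.

For $\varepsilon>0$, the map $(X,\varepsilon z)$ is a conformal embedding of $O$ in $\mathbb R^5$ with metric $(\rho^2+\varepsilon^2)|dz|^2$. Its mean curvature vector satisfies $|\vec H|\,d\mathrm{vol}=2e^u\rho\,dx$.

The Michael–Simon inequality [MS] states that, on any surface in $\mathbb R^5$,
$$\|\eta\|_{L^2}\le C\int(|\nabla\eta|+\eta|\vec H|)\,d\mathrm{vol}$$
for compactly supported Lipschitz $\eta\ge0$, with an absolute constant. Letting $\varepsilon\to0$ gives, in Euclidean terms,
$$
\|\eta\rho\|_{L^2(O)}\le C\int_O\big(|\nabla\eta|\rho+\eta e^u\rho\big).
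$$

Cover $\overline\Omega$ by finitely many discs whose intersections with $\Omega$ are simply connected, and take a subordinate partition of unity $\{\eta_j\}$. Apply the last inequality to $\eta=\eta_j\min\{1,(d/\delta-1)^+\}$, let $\delta\to0$, and sum over $j$. We obtain
$$
\|\rho\|_{L^2(\Omega)}\le C\Big(I+\int_\Omega\rho+\int_{\partial\Omega}\rho\Big)\le C_0I .\qquad∎
$$

**Proposition 3.2.** *If $u\le\kappa$ on $\partial\Omega$, then $I\le C(\Omega,\kappa)(1+A)$.*

*Proof.* Let $\theta:\mathbb R\to[0,1]$ be smooth, nondecreasing, and zero near $(-\infty,\kappa]$. Then $\theta(u)$ has compact support in $\Omega$, so $\int\theta(u)\,d\mu=\int\theta'(u)|\nabla u|^2\ge0$. Letting $\theta$ increase to the indicator of $(\kappa,\infty)$ gives
$$\int_{\{u>\kappa\}}e^u\rho\le2A.\tag{3.4}$$

Choose $L>0$ and a compact set $K\subset\Omega$, depending only on $\Omega$ and $\kappa$, such that
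$$e^{-2L}|\Omega|+e^{2\kappa}|\Omega\setminus K|\le(2C_0)^{-2}.$$
Let $E=\{u<-L\}\cup(\{u\le\kappa\}\setminus K)$. By Cauchy–Schwarz and Proposition 3.1,
$$\int_Ee^u\rho\le I/2.\tag{3.5}$$

Finally, take a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,-L-1]$ and $\Theta'=1$ on $[-L,\infty)$. Then
$$\Delta\Theta(u)\ge\Theta'(u)e^u\rho-2e^{2u},\qquad 0\le\Theta(u)\le L+1+e^{2u}.$$
Test the first inequality against a fixed cutoff in $C_c^\infty(\Omega)$ that equals $1$ on $K$. This gives
$$\int_{K\cap\{u\ge-L\}}e^u\rho\le C(1+A).\tag{3.6}$$

The sets in (3.4)–(3.6) cover $\Omega$. Add the three estimates and absorb $I/2$. ∎

## 4. Two local results

Consider a sequence of solutions such that each compact subset of a connected open set $O$ lies in their domains for large $n$. Call it *tame on $O$* if, for some constants $c_n$, both $e^{2u_n}+|\psi_n|^4$ and $u_n-c_n$ are bounded in $L^1_{loc}(O)$.

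The quantization in the next proposition is known in related settings [JWZZ, JZZ2]. Reading the masses and the balancing condition from a holomorphic differential goes back to Nagasaki and Suzuki [NS]. We give a short proof of the local form we need, without using an energy identity.

**Proposition 4.1.** *A tame sequence has a subsequence for which $c_n\to c\in[-\infty,\infty)$, $u_n-c_n\to V$ in $L^1_{loc}(O)$, and $\mu_n\rightharpoonup\mu=-\Delta V$. There is a locally finite set $S\subset O$ such that $(u_n-c_n,\psi_n)$ converges in $C^\infty_{loc}(O\setminus S)$, and:*

(i) *if $c>-\infty$, then $S=\emptyset$;*

(ii) *if $c=-\infty$, then $\mu=4\pi\sum_{p\in S}\delta_p$, and*
$$\nabla\big(V+2\log|x-p|\big)\big|_{x=p}=0\qquad\text{for all }p\in S.\tag{4.1}$$

*Proof.* Jensen's inequality bounds $c_n$ above. On a disc $B\Subset O$ write
$$
u_n-c_n=H_n-\frac1{2\pi}\int_B\log|x-y|\,d\mu_n(y).\tag{4.2}
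$$
Here $H_n$ is harmonic and bounded in $L^1(B)$. Hence
$$\int_{B_r(y)}|\nabla u_n|\le Cr\qquad\text{whenever }B_r(y)\subset\tfrac12B.\tag{4.3}$$
This gives compactness in $L^1_{loc}$. The estimate (4.3) is scale invariant. So, by Poincaré's inequality, rescaling at points $y_n\to y\in O$ by factors $r_n\to0$ produces a tame sequence on $\mathbb C$.

Pass to a subsequence for which $e^{2u_n}dx$ also converges weakly, and let $S$ be the set of atoms of its limit. By Lemma 2.2, each atom has mass at least $\varepsilon_0$, and $u_n^+$ and $\psi_n$ are locally bounded off $S$. Elliptic estimates give smooth subconvergence off $S$.

*Step 1. If $c=-\infty$, then $\mu=\sum_{p\in S}m_p\delta_p$ with $m_p\in\{0,4\pi\}$, and (4.1) holds whenever $m_p=4\pi$.*

Off $S$, the function $V$ is harmonic and the limits of $a_n,b_n$ are holomorphic. These limits lie in $L^4_{loc}$, so they extend holomorphically across $S$. By the maximum principle, so does the limit of the functions $T_n$ from (2.3). Hence $(\partial V)^2-\partial^2V$ has removable singularities.

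Near $p\in S$, write $V=-\alpha\log|z-p|+h$, with $h$ harmonic and $m_p=2\pi\alpha$. Then
$$
(\partial V)^2-\partial^2V=\frac{\alpha(\alpha-2)}{4(z-p)^2}-\frac{\alpha\,\partial h(p)}{z-p}+O(1).
$$
Both singular terms must vanish, which proves Step 1.

*Step 2. If $c>-\infty$, then $\mu(\{p\})\le2\pi$ for all $p$.*

By Fatou's lemma, $e^{2V}\in L^1_{loc}$. The circular mean $\overline V(r)$ about $p$ satisfies $-2\pi r\overline V'(r)=\mu(B_r(p))\to\mu(\{p\})$ as $r\to0$. Jensen's inequality shows that $re^{2\overline V(r)}$ is integrable near $0$, which proves Step 2.

Steps 1 and 2 apply to every tame sequence.

*Step 3. The first bubble has mass $4\pi$.*

Let $p\in S$, and let $x_n$ maximize $u_n$ on a small closed disc about $p$. Then $x_n\to p$ and $\lambda_n=e^{-u_n(x_n)}\to0$. The rescalings at $x_n$ by $\lambda_n$ are tame, and their scalar parts satisfy $v_n\le0=v_n(0)$. A subsequence therefore converges smoothly to an entire finite-energy solution. Its scalar part $v$ satisfies (4.3) on every disc.

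Let $m=\int_{\mathbb C}(-\Delta v)$. The circular mean argument of Step 2, applied at infinity, gives $m\ge2\pi$.

The rescalings of this entire solution at $0$ by $j\to\infty$ are tame on $\mathbb C$. Their energy concentrates at $0$, so for them $c=-\infty$ and the limit measure is $m\delta_0$. Step 1 gives $m=4\pi$.

*Step 4. We have $\mu(\{p\})\ge3\pi$ for every $p\in S$.*

Suppose not. Fix $\chi\in C_c(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set
$$f_n(r)=\int\chi\big((x-x_n)/r\big)\,d\mu_n .$$
By Step 3 there is $R_0$ such that, for each $R>R_0$, we have $f_n>3\pi$ on $[R_0\lambda_n,R\lambda_n]$ for large $n$. For each small fixed $r$, our assumption gives $f_n(r)<3\pi$ for large $n$. Let $r_n$ be the least $r\ge R_0\lambda_n$ with $f_n(r)=3\pi$. Then $r_n\to0$ and $r_n/\lambda_n\to\infty$.

Rescale at $x_n$ by $r_n$, and let $\hat\mu$ be a limit measure. Then $\int\chi\,d\hat\mu=3\pi$, while $\int\chi(x/s)\,d\hat\mu\ge3\pi$ for $0<s<1$. Thus $\hat\mu(\{0\})\ge3\pi$.

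By Step 2, Step 1 applies to this sequence. It gives $\hat\mu\ge4\pi\delta_0$, which contradicts $\int\chi\,d\hat\mu=3\pi$.

Steps 1, 2 and 4 prove (i) and (ii). ∎

The next lemma rules out concentration in a strong harmonic field.

**Lemma 4.2.** *Let $(u_n,\psi_n)$ be solutions on a disc $B$ with $\int_B(e^{2u_n}+|\psi_n|^4)\le C$. Suppose that $M_n\to\infty$ and $(u_n-c_n)/M_n\to V$ in $L^1(B)$, where $V$ is harmonic and has no critical points. Then the convergence holds in $C^1_{loc}(B)$.*

*Proof.* It suffices to show that, whenever $y_n\to y\in B$, every subsequence has a further subsequence along which $\nabla u_n(y_n)/M_n\to\xi:=\nabla V(y)$.

In (4.2) the logarithmic potential is bounded in $L^1(B)$, so $H_n/M_n\to V$ in $C^1_{loc}(B)$. Rescale at $y_n$ by $1/M_n$. The rescaled functions satisfy
$$
\nabla\hat u_n(x)=\xi+o(1)-\frac1{2\pi}\int\frac{x-x'}{|x-x'|^2}\,d\hat\mu_n(x'),
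$$
where the error is locally uniform and the measures $\hat\mu_n$ have bounded total variation. So the rescaled sequence is tame on $\mathbb C$.

Apply Proposition 4.1, obtaining $\hat c$, $\hat V$, $\hat S$ and a finite measure $\hat\mu$. Since the kernel vanishes at infinity,
$$
\nabla\hat V(x)=\xi-\frac1{2\pi}\int\frac{x-x'}{|x-x'|^2}\,d\hat\mu(x').
$$
The mean of $\hat V$ over $B_1(t\xi)$ therefore has derivative $|\xi|^2+o(1)$ as $t\to\infty$. By Jensen's inequality, $e^{2\hat V}\notin L^1(\mathbb C)$. The energy bound forces $\hat c=-\infty$.

Now $\hat S$ is finite, and (4.1) reads
$$\xi=2\sum_{q\in\hat S\setminus\{p\}}\frac{p-q}{|p-q|^2}\qquad(p\in\hat S).$$
Summing over $p$ gives $(\#\hat S)\,\xi=0$, so $\hat S=\emptyset$. The convergence is then smooth and $\hat\mu=0$. Hence $\nabla u_n(y_n)/M_n=\nabla\hat u_n(0)\to\xi$. ∎

## 5. Proofs of Theorems A and B

Let $\mathcal S$ be the set of solutions on $\overline\Omega$ with $u|_{\partial\Omega}\in\mathcal K$ and $P\le\Lambda$. Choose $\kappa\ge0$ bounding all the data in $\mathcal K$ in absolute value.

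**Lemma 5.1.** *For solutions in $\mathcal S$, the functions $u$ are uniformly bounded below on $\overline\Omega$, and uniformly bounded on each compact subset of $\Omega$.*

*Proof.* Solve $-\Delta f=|\psi|^2$ with $f|_{\partial\Omega}=0$. Then $0\le f\le C\Lambda^{1/2}$. On $\{u<-\kappa\}$ we have $e^u\le1$, so $u+f$ is superharmonic there. The maximum principle gives $u\ge-\kappa-f$.

Let $\phi_1>0$ be a first Dirichlet eigenfunction, with eigenvalue $\lambda_1$. Let $h$ be the harmonic extension of $u|_{\partial\Omega}$. By (2.2),
$$
\int e^{2u}\phi_1\le C+\lambda_1\int(u-h)\phi_1\le C'+\frac12\int e^{2u}\phi_1 .
$$
Thus every sequence in $\mathcal S$ is tame on $\Omega$ with $c_n=0$. Proposition 4.1(i) gives the local bound. ∎

The main step is the following boundary estimate.

**Proposition 5.2.** *There is $d_0>0$ such that every solution in $\mathcal S$ satisfies*
$$e^{u}\le\frac1{d\log(1/d)}\qquad\text{on }\{0<d\le d_0\}.$$

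*Proof.* Suppose not. We pass to subsequences freely.

**Step 1: the closest bad point.** There are solutions $(u_n,\psi_n)\in\mathcal S$ for which the set
$$\{0<d\le1/n,\ \ e^{u_n}d\log(1/d)\ge1\}$$
is nonempty. It is compact, because each $u_n$ is bounded. Let $q_n$ minimize $d$ on it, and put $d_n=d(q_n)$ and $L_n=\log(1/d_n)$. Then
$$
e^{u_n}\le\frac1{d\log(1/d)}\ \text{ on }\{0<d\le d_n\},\qquad u_n(q_n)=L_n-\log L_n.\tag{5.1}
$$
We may assume that $q_n\to q\in\partial\Omega$.

Choose a smooth Jordan domain $\Omega'\subset\Omega$ that coincides with $\Omega$ near $q$. Let $F$ map the upper half-plane conformally onto $\Omega'$, with $F(0)=q$. It is smooth up to the boundary near $0$, with $F'(0)\ne0$. Moreover $d(F(s+it))/t\to|F'(0)|$ as $s+it\to0$. Write $q_n=F(s_n+it_n)$.

On the unit disc $\mathbb D$ define
$$
w(x)=1-|x|^2,\qquad \Pi(x)=3i\,\frac{i+x}{i-x},\qquad \Phi_n(x)=F\big(s_n+t_n\Pi(x)\big).
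$$
Then $\Phi_n$ maps $\mathbb D$ conformally onto $\Omega'$, and $\operatorname{Im}\Pi=3w/|x-i|^2$. The closure of $\{\operatorname{Im}\Pi\ge1\}$ is the disc
$$\mathcal H=\{|x-i/4|\le3/4\}.$$
It touches $\partial\mathbb D$ only at $i$. Its lowest point is $p=-i/2$, and $\Phi_n(p)=q_n$.

Let $(U_n,\Psi_n)$ be the pullback of $(u_n,\psi_n)$ by $\Phi_n$. Set
$$V_n=u_n\circ\Phi_n-u_n(q),\qquad \mu_n=-\Delta U_n\,dx=-\Delta V_n\,dx,\qquad c_n=u_n(q)+\log(6d_n).$$
Since $|\Pi'|=6/|x-i|^2$, we have
$$
U_n-c_n=V_n-2\log|x-i|+o(1),\qquad d\circ\Phi_n=(1+o(1))\,d_n\operatorname{Im}\Pi .\tag{5.2}
$$
Both errors are locally uniform on $\overline{\mathbb D}\setminus\{i\}$, and the first tends to zero in $C^1_{loc}(\mathbb D)$. By (5.1),
$$
U_n(p)-c_n=L_n-\log L_n+O(1),\qquad U_n(p)=-\log L_n+O(1).\tag{5.3}
$$

**Step 2: a representing measure.** Put
$$
N(x,y)=|1-x\bar y|^2=|x-y|^2+w(x)w(y),\qquad k(x,y)=\frac1{4\pi w(y)}\log\frac{N(x,y)}{|x-y|^2}.
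$$
For $|y|=1$, define $k$ by its limit $w(x)/(4\pi|x-y|^2)$. The Green–Poisson formula reads
$$
V_n(x)=\int_{\overline{\mathbb D}}k(x,y)\,d\sigma_n(y),\qquad \sigma_n=w\mu_n+2V_n\,ds|_{\partial\mathbb D}.\tag{5.4}
$$
The map $y\mapsto k(\cdot,y)$ is continuous from $\overline{\mathbb D}$ to $L^1_{loc}(\mathbb D)$. So weak convergence of measures on $\overline{\mathbb D}$ implies $L^1_{loc}$ convergence of their potentials.

Writing $x=x_1+ix_2$ and differentiating, we find
$$
\partial_{x_2}k(x,y)=\frac1{2\pi N(x,y)}\Big(-x_2+w(x)\frac{y_2-x_2}{|x-y|^2}\Big).\tag{5.5}
$$
Since $N\le4$ and $p$ is the lowest point of $\mathcal H$,
$$
\partial_{x_2}k(p,y)\ge\frac1{16\pi}\qquad\text{for }y\in\mathcal H\setminus\{p\}.\tag{5.6}
$$

The measures $\sigma_n$ have two properties:

(a) $\sigma_n^-(\overline{\mathbb D})\le C$, and $\sigma_n^-(B_\varepsilon(i))\le C\varepsilon$ for all $\varepsilon>0$.

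(b) $|\sigma_n|(K)\to0$ for every compact set $K\subset\overline{\mathbb D}\setminus\mathcal H$.

For (a), Lemma 5.1 and (2.2) give $\sigma_n^-\le\frac14w|\Psi_n|^4dx+C\,ds$.

For (b), note that on $K$ the function $\operatorname{Im}\Pi$ is comparable to $w$ and has maximum less than $1$. So (5.1) and (5.2) give, for large $n$,
$$e^{U_n}\le\frac{C}{w\,(L_n+\log(1/w))}\qquad\text{on }K\cap\mathbb D .$$
Integrating, we get $\int_Kw\,(e^{2U_n}+e^{U_n}|\Psi_n|^2)\le C/L_n$. Also, $V_n\to0$ uniformly on $K\cap\partial\mathbb D$, because $\mathcal K$ is equicontinuous. This proves (b).

Let $M_n=|\sigma_n|(\overline{\mathbb D})$. By (2.2), for each compact set $K\subset\mathbb D$,
$$
\int_Ke^{2U_n}+|\mu_n|(K)\le C_K(1+M_n).\tag{5.7}
$$

**Step 3: $M_n$ cannot be bounded.** Suppose it is. Then $\sigma_n\rightharpoonup\sigma$, and $V_n\to V=\int k(\cdot,y)\,d\sigma(y)$ in $L^1_{loc}(\mathbb D)$. By (a) and (b), $\sigma$ is supported in $\mathcal H$ and $\sigma(\{i\})\ge0$.

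By (5.2) and (5.7), $(U_n,\Psi_n)$ is tame on $\mathbb D$, with $c_n\to-\infty$. Proposition 4.1 gives $\sigma|_{\mathbb D}=4\pi w\sum_{y\in S}\delta_y$. In particular $\sigma\ge0$. By (5.3), $p\in S$.

The balancing condition (4.1) now says that $p$ is a critical point of
$$
\log N(x,p)-2\log|x-i|+\int_{\mathcal H\setminus\{p\}}k(x,y)\,d\sigma(y).
$$
At $x=p$, each of the first two terms has $x_2$-derivative $4/3$. The third has nonnegative $x_2$-derivative, by (5.6). This is a contradiction.

We may therefore assume that $M_n\to\infty$.

**Step 4: the energy near $p$ is nevertheless bounded.** Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,-1/3]$ and $\zeta=0$ on $[-1/4,\infty)$. Let $0\le\theta\in C_c^\infty(\mathbb D)$ equal $1$ near $\mathcal H\cap\{x_2\le0\}$. Set $\eta(x)=\theta(x)\zeta(x_2)$. Then $\eta=1$ near $p$. Moreover $\eta(x)=\zeta(x_2)$ on a relatively open neighbourhood $W$ of $\mathcal H$ in $\overline{\mathbb D}$.

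Consider
$$J_n=\int\eta\,\partial_{x_2}V_n\,d\mu_n.$$
Lemma 2.1, (5.2) and (5.7) give $|J_n|\le CM_n$.

For a lower bound, insert (5.4) and (5.5), and symmetrize the singular term in $x$ and $y$. All the integrals converge absolutely. We obtain
$$
J_n=\iint(K_1+K_2)\,d\sigma_n(x)\,d\sigma_n(y),
$$
where
$$
K_1=\frac{-x_2\,\eta(x)}{2\pi w(x)N(x,y)},\qquad
K_2=\frac{(\eta(x)-\eta(y))(y_2-x_2)}{4\pi N(x,y)\,|x-y|^2}.
$$
Both kernels are bounded, because $\eta$ is Lipschitz and $N$ is bounded below when $x$ or $y$ lies in $\operatorname{supp}\eta$. We have $K_1\ge\eta(x)/(32\pi w(x))$ everywhere. Since $\zeta$ is nonincreasing, $K_2\ge0$ on $W\times W$.

Let $\sigma_n'=\sigma_n^+|_W$. By (a) and (b), $\sigma_n-\sigma_n'$ has bounded total variation. Replacing $\sigma_n$ by $\sigma_n'$ therefore changes the double integral by $O(M_n)$. It follows that
$$
CM_n\ge\iint K_1\,d\sigma_n'\,d\sigma_n'\ge\frac{M_n-C}{32\pi}\int\frac\eta w\,d\sigma_n' .
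$$
Hence $\int\eta\,d\mu_n\le C$. By (2.2), the energy of $(U_n,\Psi_n)$ is bounded on a disc $B$ centred at $p$.

**Step 5: conclusion.** By (a), (b) and Step 4, $\sigma_n/M_n$ converges weakly to a probability measure $\sigma$ on $\mathcal H\setminus B$. Its potential $V$ is harmonic in $B$, and $\partial_{x_2}V(p)>0$ by (5.6). By (5.2), $(U_n-c_n)/M_n\to V$ in $L^1_{loc}(\mathbb D)$.

Shrink $B$ so that $V$ has no critical point in it. By Lemma 4.2, the convergence is uniform near $p$. The first relation in (5.3) then gives $L_n=O(M_n)$, and the second gives $U_n(p)=o(M_n)$. Therefore
$$U_n/M_n\to V-V(p)\qquad\text{uniformly near }p.$$
The limit is positive on a small disc just above $p$. So $\int_Be^{2U_n}\to\infty$, contradicting Step 4. ∎

**Proof of Theorem B.** Let $\ell=\log(1/d)$. As $d\to0$,
$$-\Delta(4/\ell)=\frac{4+o(1)}{d^2\ell^2}.$$
By Proposition 5.2, $-\Delta u\le2/(d^2\ell^2)$ on $\{0<d\le d_0\}$. After decreasing $d_0$, the function $u-4/\ell$ is therefore subharmonic on $\{0<d<d_0\}$, and it is continuous on the closure.

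This function is at most $\kappa$ on $\partial\Omega$. It is uniformly bounded on $\{d=d_0\}$, by Lemma 5.1. The maximum principle and Lemma 5.1 complete the proof. ∎

**Proof of Theorem A.** Propositions 3.1 and 3.2 give
$$P^{1/2}\le C_0I\le C(1+A).$$
So $P$ is bounded in all three cases, and Theorem B bounds $\|u\|_\infty$.

Now $\Delta u$ is bounded in $L^2$. Thus $u$ differs from the harmonic extension of its boundary values by a function bounded in $W^{2,2}$. Those extensions lie in a compact subset of $C(\overline\Omega)$. Hence the functions $u$ are precompact in $C(\overline\Omega)$.

For the spinor, flatten the boundary locally by a conformal map, so that $\bar b=ia$ on the real axis. Extend across the axis by
$$a(z)=-i\,\overline{b(\bar z)},\qquad b(z)=-i\,\overline{a(\bar z)}.$$
The extensions are continuous, and by (2.1) their distributional $\bar\partial$-derivatives are bounded in $L^4$. Interior estimates for $\bar\partial$ then bound $\psi$ in $W^{1,4}(\Omega)$, which embeds compactly in $C(\overline\Omega)$.

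Finally, the equations and all the constraints pass to uniform limits, and such limits are smooth in $\Omega$. ∎

**Remark (surfaces).** Theorems A and B also hold on any compact connected spin surface $(M,g)$ with nonempty smooth boundary, where the scalar equation has the additional term $-K_g$.

Indeed, embed $M$ in an open Riemann surface. By [GN], that surface has a holomorphic immersion $z$ into $\mathbb C$. Changing conformally to the metric $|dz|^2$ gives (1.1) and (2.1), with $(a,b)$ defined up to a common sign. The global arguments above involve the spinor only through $\rho$, $a^2$, $ab$ and $b^2$, so they apply unchanged.

## 6. Proof of Theorem C

### Part (a)

Write $z=e^{t+i\vartheta}$ and $t_j=\log r_j$. We look for solutions of the form
$$
u=v(t)-t,\qquad a=e^{-t/2}\sqrt{m(t)}\,\cos\frac{\varphi(t)}2,\qquad b=e^{-t/2-i\vartheta}\sqrt{m(t)}\,\sin\frac{\varphi(t)}2 .
$$
With $R=e^v$, the system becomes
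$$
v''=mR-2R^2,\qquad m'=m\cos\varphi,\qquad \varphi'=2R-\sin\varphi.\tag{6.1}
$$
The boundary conditions hold if
$$
R(t_1)=r_1,\quad\varphi(t_1)=\tfrac\pi2,\qquad R(t_2)=r_2,\quad\varphi(t_2)\equiv-\tfrac\pi2\pmod{2\pi}.\tag{6.2}
$$

For $s>1/2$ and a continuous $2\pi$-periodic function $f$, let $\langle f\rangle_s$ be the mean of $f$ with respect to the weight $(s+\frac12\sin\varphi)^{-1/2}$. By symmetry, $\langle\cos\rangle_s=0$.

The function $g(s)=-\langle\sin\rangle_s$ is positive and real analytic, and it tends to $0$ as $s\to\infty$. So it is not constant on any interval. Fix
$$\tfrac12<h_1<h_2<r_1-\tfrac12\qquad\text{with }g(h_1)\ne g(h_2).$$

**Shooting.** The system (6.1) has a first integral, whose value we prescribe:
$$
\tfrac12v'^2+R^2-mR+\tfrac12m\sin\varphi=-h\lambda .\tag{6.3}
$$
Here $h\in[h_1,h_2]$ and $\lambda$ is large. Start at $t_1$ with $R=r_1$, $\varphi=\pi/2$, $m=\lambda$, and with $v'>0$ determined by (6.3). This is possible because $h<r_1-\frac12$.

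Since $|(\log m)'|\le1$, (6.3) shows that the solution exists on $[t_1,t_2]$. It depends continuously on $(\lambda,h)$. All estimates below are for $\lambda\to\infty$ and are uniform in $h$.

Put $\gamma=h\lambda/m+\frac12\sin\varphi$ and $Z=(m^2/4-m\gamma)^{1/2}$. By (6.3) there is a continuous angle $\omega$, with $\omega(t_1)\in(0,\pi)$, such that
$$m/2-R=Z\cos\omega,\qquad v'=\sqrt2\,Z\sin\omega .$$
Note that $\omega(t_1)=o(1)$. Set $\chi=\varphi-\sqrt2\,\omega$. From (6.1),
$$
\omega'=\sqrt2R-\frac m{2Z}\cos\varphi\sin\omega,\qquad
\chi'=-\sin\varphi+\frac m{\sqrt2Z}\cos\varphi\sin\omega.\tag{6.4}
$$
In particular, $\chi$ and $\log m$ are uniformly Lipschitz.

**Averaging.** Fix $\delta>0$ with $h_1e^{-\delta}>1/2$. Let $[t_1,t_*]\subset[t_1,t_2]$ be the maximal interval on which $|\log(m/\lambda)|\le\delta$. There $\gamma$ lies between two positive constants, and
$$
R=\tfrac m2-Z+2Z\sin^2\tfrac\omega2=(1+O(\lambda^{-1}))\big(\gamma+m\sin^2\tfrac\omega2\big).
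$$
Thus $|\sin\omega|\le C\lambda^{-1/2}R$, and (6.4) gives
$$
\omega'=(\sqrt2+o(1))\big(\gamma+m\sin^2\tfrac\omega2\big).\tag{6.5}
$$

Call $J_j=\{t:|\omega(t)-2\pi j|\le\pi\}$ a *cycle*. By (6.5), a complete cycle has length comparable to $\lambda^{-1/2}$. The part of it where $|\omega-2\pi j|\ge\lambda^{-1/4}$ has length $O(\lambda^{-3/4})$. It follows that
$$\int_{t_1}^{t_*}|\sin\omega|\,dt=o(1).\tag{6.6}$$

Let $m_j$ and $\chi_j$ be the values of $m$ and $\chi$ when $\omega=2\pi j$, and put $\varphi_j=\chi_j+2\sqrt2\pi j$. Where $|\omega-2\pi j|\le\lambda^{-1/4}$, we have $\varphi=\varphi_j+o(1)$. Integrating with (6.5) gives, for continuous periodic $f$,
$$
\int_{J_j}f(\varphi)\,dt=\frac{\sqrt2\,\pi}{\sqrt{m_j}}\left(\frac{f(\varphi_j)}{\sqrt{h\lambda/m_j+\frac12\sin\varphi_j}}+o(1)\right).\tag{6.7}
$$

Group the cycles into blocks of $K$ consecutive cycles. On a block, $\chi$ and $\log m$ vary by $O(K\lambda^{-1/2})$. So, up to $o(1)$, the $\varphi_j$ in a block form an orbit segment of the irrational rotation by $2\sqrt2\pi$. Such segments equidistribute as $K\to\infty$, uniformly in the starting point.

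Sum (6.7) over each block and compare with the case $f=1$. Letting first $\lambda\to\infty$ and then $K\to\infty$, we obtain
$$
\sup_{t_1\le t\le t_*}\Big|\int_{t_1}^t\big(f(\varphi)-\langle f\rangle_{h\lambda/m}\big)\,dt'\Big|=o(1).
$$

Taking $f=\cos$ gives $\log(m/\lambda)=o(1)$. Hence $t_*=t_2$ for large $\lambda$. Taking $f=\sin$ and using (6.4) and (6.6) gives
$$\chi(t_2)=\tfrac\pi2+(t_2-t_1)g(h)+o(1).$$

**Matching at $t_2$.** We have $m/2-Z=\gamma+o(1)<r_2$. So
$$\beta=\arccos\frac{m/2-r_2}{Z}\Big|_{t=t_2}$$
is well defined, continuous in $(\lambda,h)$, and $o(1)$. Set
$$\Xi_1=\omega(t_2)-\beta,\qquad \Xi_2=\chi(t_2)+\sqrt2\,\beta .$$
Then $\varphi(t_2)=\sqrt2\,\Xi_1+\Xi_2$. Thus (6.2) holds if, for some integer $n$,
$$\Xi_1=2\pi n,\qquad \Xi_2\equiv-\tfrac\pi2-2\sqrt2\pi n\pmod{2\pi}.$$

Choose a nondegenerate closed interval lying strictly between the two numbers $\frac\pi2+(t_2-t_1)g(h_j)$, $j=1,2$. Since $\sqrt2$ is irrational, for infinitely many $n>0$ this interval contains a number $\theta_n\equiv-\frac\pi2-2\sqrt2\pi n\pmod{2\pi}$.

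The function $\Xi_1$ is comparable to $\sqrt\lambda$. Fix a small $\varepsilon>0$ and consider the rectangle $[\varepsilon n^2,\varepsilon^{-1}n^2]\times[h_1,h_2]$. For large $n$:

- $\Xi_1-2\pi n$ has opposite signs on the two sides where $\lambda$ is constant;
- $\Xi_2-\theta_n$ has opposite signs on the two sides where $h$ is constant.

The Poincaré–Miranda theorem gives a common zero. We obtain solutions of (6.1) and (6.2) with $\lambda\to\infty$.

For these solutions, $|\psi|^2=me^{-t}\to\infty$ uniformly. Also $R$ reaches $m/2+Z\sim\lambda$ in every complete cycle, and the lengths of the cycles tend to zero. This proves (a). ∎

### Part (b)

For $0<s<1$, put $\zeta=(z-s)/(1-sz)$. The form
$$
\zeta^{-2}e^{2s\zeta}\,dz=(1-s^2)\frac{e^{2s\zeta}}{\zeta^2(1+s\zeta)^2}\,d\zeta=(1-s^2)\big(\zeta^{-2}+O(1)\big)\,d\zeta
$$
has zero residue at $z=s$. So it has a primitive $F_s$ that is meromorphic near $\overline{\mathbb D}$, and we normalize $F_s(-1)=0$. This function is locally univalent, with a single simple pole at $s$. Hence
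$$u_s=\log\frac{\sqrt2\,|F_s'|}{1+|F_s|^2}$$
is smooth on $\overline{\mathbb D}$ and solves $-\Delta u_s=2e^{2u_s}$.

On $\partial\mathbb D$ we have $e^{-2}\le|F_s'|\le e^2$, and therefore $|F_s|\le\pi e^2$. So the boundary values of $u_s$ are bounded independently of $s$. By the argument principle,
$$
\int_{\mathbb D}2e^{2u_s}=4\pi+\int_{\partial\mathbb D}\partial_\nu\log(1+|F_s|^2)\le4\pi+2\pi e^2 .
$$
On the other hand, $F_s$ has residue $-(1-s^2)^2$ at $s$. Thus $e^{u_s(s)}=\sqrt2\,(1-s^2)^{-2}\to\infty$ as $s\to1$. ∎
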